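\documentclass[10pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{restated}[1]
{\par\medskip\noindent\textbf{Theorem \ref{#1} (Restated).}\ \itshape}
{\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\numberwithin{equation}{section}

\begin{document}

\title{Sign changes of higher differences of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the signs of the $k$-th difference $\Delta^kp(n)$ of the partition function. Good conjectured that, for every $k>3$, this sequence alternates in sign up to a point $n_0(k)$ and is nonnegative from there on. Odlyzko proved this for sufficiently large $k$. We prove the conjecture for all $k$. The proof applies the reality of the zeros of Bessel functions and Descartes' rule of signs to the first two terms of Rademacher's series. We also determine $n_0(k)$ with an error less than $2$ for every $k\geq5$. Finally, for a set of $k$ of density one, we give the exact value of $n_0(k)$ and show that $\Delta^kp(n)$ never vanishes.
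\end{abstract}

\maketitle

\section{Introduction}

An inequality of fixed order for the partition function can usually be checked for large arguments from the Hardy--Ramanujan formula. A complete description of the signs, valid for every order and every argument, requires estimates that are uniform in both. This paper gives such a description for finite differences.

\subsection{Differences of the partition function and Good's conjecture}
Let $p(n)$ be the number of partitions of $n$, with $p(0)=1$ and $p(n)=0$ for $n<0$. Put $\Delta p(n)=p(n)-p(n-1)$, so that
\[
\sum_{n\geq0}\Delta^kp(n)\,q^n=(1-q)^k\prod_{m\geq1}\frac{1}{1-q^m}.
\]
For fixed $k$, the number $\Delta^kp(n)$ is positive when $n$ is large. This follows from a theorem of Bateman and Erd\H{o}s \cite{BE56}, and was proved directly by Gupta \cite{Gup78}. Related results for $\log p(n)$ are due to DeSalvo and Pak \cite{DP15} and to Chen, Wang and Xie \cite{CWX16}.

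For small $n$ the signs alternate. Good \cite{Goo78} conjectured that nothing lies between these two regimes: for each $k>3$ there is an integer $n_0(k)$ such that $\Delta^kp(n)$ alternates in sign for $n<n_0(k)$ and is nonnegative for $n\geq n_0(k)$. Odlyzko \cite{Odl88} proved this for all sufficiently large $k$. To our knowledge, it has not been proved for all $k$.

\subsection{The location of the last sign change}
Odlyzko also showed that
\begin{equation}\label{eq:odl}
n_0(k)\sim\frac{6}{\pi^2}k^2(\log k)^2\qquad(k\to\infty).
\end{equation}
Knessl and Keller \cite{KK91} and Almkvist \cite{Alm92} found approximations that are numerically much more accurate. In these works the transition is located by balancing the contributions of the singularities $q=1$ and $q=-1$, and we use the same principle. What we add is a comparison of the two contributions that holds for all $k$ and is sharp enough to separate consecutive odd integers.

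\subsection{Partitions and Bessel functions}
Throughout, $\beta=\pi^2/6$. For $\nu>-1$, let
\[
L_\nu(y)=\sum_{j\geq0}\frac{y^j}{j!\,\Gamma(\nu+j+1)}.
\]
Then $L_\nu'=L_{\nu+1}$ and $L_\nu(\mu^2/4)=(2/\mu)^\nu I_\nu(\mu)$, where $I_\nu$ is the modified Bessel function. Rademacher's formula \cite{Rad37} states that, for $m\geq1$,
\begin{equation}\label{eq:rad}
p(m)=C\sum_{c\geq1}\frac{A_c(m)}{c^{5/2}}\,
L_{3/2}\!\left(\frac{\beta}{c^2}\Big(m-\frac1{24}\Big)\right),
\qquad C=2\pi\Big(\frac{\pi}{12}\Big)^{3/2}.
\end{equation}
Here $A_1(m)=1$, $A_2(m)=(-1)^m$, and $A_c(m)$ is real with $|A_c(m)|\leq\varphi(c)$, where $\varphi$ is Euler's function.

\subsection{Summary of our results}
Our first theorem proves Good's conjecture.

\begin{thm}\label{thm:good}
For each integer $k\geq3$, there is an even integer $n_0(k)$ such that
\[
(-1)^n\Delta^kp(n)>0\quad(0\leq n\leq n_0(k)),
\qquad
\Delta^kp(n)\geq0\quad(n\geq n_0(k)).
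\]
The second inequality is strict, except possibly at $n=n_0(k)+1$.
\end{thm}

The proof also describes the signs when $n$ is fixed and $k$ varies.

\begin{cor}\label{cor:k}
The sequence $(n_0(k))_{k\geq3}$ is nondecreasing. For each odd $n\geq27$, the sequence $(\Delta^kp(n))_{k\geq3}$ changes sign exactly once.
\end{cor}

By Theorem \ref{thm:good}, the sequence $(\Delta^kp(n))_{n\geq0}$ has exactly $n_0(k)$ sign changes. We have $n_0(3)=26$ and $n_0(4)=68$. For every larger $k$, the next theorem leaves at most two possible values.

\begin{thm}\label{thm:loc}
For each integer $k\geq5$, the equation
\[
2\Big(\frac{\pi^2}{6\mu}\Big)^kI_{k+3/2}(\mu)=I_{3/2}(\mu/2)
\]
has exactly one solution $\mu_k>0$. If
\begin{equation}\label{eq:xk}
x_k=\frac{3\mu_k^2}{2\pi^2}+\frac k2+\frac1{24},
\end{equation}
then $|n_0(k)-x_k|<2$.
\end{thm}

For example, $x_5\approx134.5$. For most $k$ we can say which of the two values is the right one.

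\begin{thm}\label{thm:exact}
The sequence $(x_k)$ is uniformly distributed modulo $2$. For all $k$ in a set of natural density one, $n_0(k)$ is the even integer nearest to $x_k$, and $\Delta^kp(n)\neq0$ for every $n\geq0$.
\end{thm}

We do not know whether $\Delta^kp(n_0(k)+1)$ vanishes for some $k\geq5$. Good's conjecture allows this possibility.

\subsection{Organization of the paper}
Section \ref{sec:bessel} studies a quotient of two Bessel functions and shows that it crosses each relevant level once. In Section \ref{sec:signs}, we express the sign of $\Delta^kp(n)$ through this quotient and prove Theorems \ref{thm:good} and \ref{thm:loc} and Corollary \ref{cor:k}. Section \ref{sec:asymp} combines Debye's expansion with a theorem of Boshernitzan to prove Theorem \ref{thm:exact}.

\section{Bessel functions and level crossings}\label{sec:bessel}

We begin with some classical consequences of the reality of Bessel zeros, and then apply them to the quotient that governs the problem.

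\subsection{Background on Bessel functions}
By Lommel's theorem and the Hadamard factorization \cite[\S15.25, \S15.41]{Wat44}, for $\nu>-1$ we have
\begin{equation}\label{eq:prod}
L_\nu(y)=L_\nu(0)\prod_{m\geq1}\Big(1+\frac{y}{y_{\nu,m}}\Big),\qquad y_{\nu,m}>0.
\end{equation}
Thus $L_\nu$ is log-concave on $[0,\infty)$. It is also convex there, since its Taylor coefficients are positive. Put
\[
z_\nu(\mu)=\frac{I_{\nu+1}(\mu)}{I_\nu(\mu)}=\frac{d}{d\mu}\log L_\nu(\mu^2/4).
\]
The following bounds are weak forms of those of Amos \cite{Amo74}.

\begin{lem}\label{lem:ratio}
For $\nu>0$ and $\mu>0$, we have
\[
e^{-(\nu+1)/\mu}\leq z_\nu(\mu)\leq\frac{\mu}{\mu+\nu}.
\]
\end{lem}

\begin{proof}
Let $\rho_\nu=L_{\nu+1}/L_\nu$. By \eqref{eq:prod}, $\rho_\nu'=\rho_\nu(\rho_{\nu+1}-\rho_\nu)$ is negative on $[0,\infty)$ for every $\nu>-1$. Hence $\rho_{\nu+1}<\rho_\nu$. Comparing coefficients gives $L_\nu=(\nu+1)L_{\nu+1}+yL_{\nu+2}$, that is,
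\[
1=(\nu+1)\rho_\nu+y\rho_\nu\rho_{\nu+1}.
\]
Using this identity for $\nu-1$ and for $\nu$, we get
\[
\nu\rho_\nu+y\rho_\nu^2\leq1\leq(\nu+1)\rho_\nu+y\rho_\nu^2.
\]
With $y=\mu^2/4$ and $z=z_\nu(\mu)=\sqrt y\,\rho_\nu(y)$, this reads
\[
\frac\nu\mu\leq\sinh\Big(\log\frac1z\Big)\leq\frac{\nu+1}{\mu}.
\]
The lemma follows from $\log(1+t)\leq\arsinh t\leq t$ for $t\geq0$.
\end{proof}

The case $\nu=3/2$ is elementary. If $h(t)=\cosh t-t^{-1}\sinh t$, then
\begin{equation}\label{eq:h}
I_{3/2}(t)=\sqrt{\frac{2}{\pi t}}\,h(t),\qquad
L_{3/2}(t^2/4)=\frac{4}{\sqrt\pi}\frac{h(t)}{t^2},\qquad
\frac{e^t}{2}\Big(1-\frac1t\Big)\leq h(t)\leq\frac{e^t}{2}.
\end{equation}

\subsection{The quotient $R_k$}
For $k\geq3$, define
\begin{equation}\label{eq:R}
R_k(\mu)=2\Big(\frac\beta\mu\Big)^k\frac{I_{k+3/2}(\mu)}{I_{3/2}(\mu/2)}
=\frac{\beta^kL_{k+3/2}(\mu^2/4)}{2^{k-5/2}L_{3/2}(\mu^2/16)}.
\end{equation}
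For large $k$ this function is not monotone. The next lemma, an instance of Descartes' rule of signs, serves in place of monotonicity.

\begin{lem}\label{lem:cross}
Let $k\geq3$ and $t\geq1/10$. Then $R_k-t$ has exactly one zero in $(0,\infty)$. It is negative to the left of this zero and positive to the right.
\end{lem}

\begin{proof}
With $u=\mu^2/16$, we have
\begin{equation}\label{eq:series}
(R_k(\mu)-t)L_{3/2}(u)=\sum_{j\geq0}\frac{(b_j-t)u^j}{j!\,\Gamma(j+5/2)},
\qquad
b_j=2^{5/2}\Big(\frac\beta2\Big)^k\frac{4^j\,\Gamma(j+5/2)}{\Gamma(j+k+5/2)}.
\end{equation}
The ratio $b_{j+1}/b_j=4(j+5/2)/(j+k+5/2)$ increases to $4$. So the sequence $(b_j)$, after a possibly empty nonincreasing stretch, increases to infinity. Moreover,
\[
b_0=2^{5/2}\prod_{i=0}^{k-1}\frac{\beta}{2i+5}\leq\frac{2^{5/2}\beta^3}{315}<\frac1{10}.
\]
Hence there is $J\geq1$ such that $b_j<t$ for $j<J$ and $b_j\geq t$ for $j\geq J$. After division by $u^J$, the series in \eqref{eq:series} is strictly increasing on $(0,\infty)$ and runs from $-\infty$ to $+\infty$.
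\end{proof}

Taking $t=1$, we see that the number $\mu_k$ in Theorem \ref{thm:loc} exists and is unique.

\begin{lem}\label{lem:values}
The following hold.
\begin{enumerate}
\item[(a)] If $k\geq5$ and $0<\mu\leq4k+8$, then $R_k(\mu)<0.72$. In particular, $\mu_k>4k+8$.
\item[(b)] If $k\geq5$ and $\mu\geq4k+8$, then $(\log R_k)'(\mu)>0.26$.
\item[(c)] If $\mu\geq22.5$, then $R_4(\mu)>1.4$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:R},
\begin{equation}\label{eq:Rprod}
R_k(\mu)=\sqrt2\Big(\frac\beta\mu\Big)^k\frac{h(\mu)}{h(\mu/2)}\prod_{i=0}^{k-1}z_{i+3/2}(\mu),
\end{equation}
and for $\mu>2$,
\begin{equation}\label{eq:hquot}
e^{\mu/2}\Big(1-\frac1\mu\Big)\leq\frac{h(\mu)}{h(\mu/2)}\leq\frac{e^{\mu/2}}{1-2/\mu}.
\end{equation}
By Lemma \ref{lem:cross}, it suffices to check (a) at $\mu=4k+8$ and (c) at $\mu=22.5$. Lemma \ref{lem:ratio} gives
\[
R_5(28)\leq\sqrt2\Big(\frac{\beta}{28}\Big)^5\frac{14}{13}e^{14}\prod_{i=0}^{4}\frac{28}{29.5+i}<0.72.
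\]
For $k\geq6$, we bound the product in \eqref{eq:Rprod} by $1$ and use $4k+8\geq32$ to get
\[
R_k(4k+8)\leq\sqrt2\cdot\frac{16}{15}\,e^4\Big(\frac{\beta e^2}{32}\Big)^k<0.25.
\]
This proves (a). For (c), we have
\[
R_4(22.5)\geq\sqrt2\Big(\frac{\beta}{22.5}\Big)^4e^{11.25}\Big(1-\frac1{22.5}\Big)e^{-16/22.5}>1.45.
\]
In the range of (b) we have $(k+5/2)/\mu\leq15/56$, and so
\[
(\log R_k)'(\mu)=z_{k+3/2}(\mu)-\tfrac12z_{3/2}(\mu/2)\geq e^{-15/56}-\tfrac12>0.26.\qedhere
\]
\end{proof}

\section{Number of sign changes}\label{sec:signs}

We now relate $\Delta^kp(n)$ to $R_k$ and deduce Theorems \ref{thm:good} and \ref{thm:loc}.

\subsection{Reduction to two terms}
Define
\[
T(\mu)=\sum_{c\geq3}\varphi(c)\Big(\frac2c\Big)^{5/2}\frac{L_{3/2}(\mu^2/4c^2)}{L_{3/2}(\mu^2/16)}
=\sum_{c\geq3}\varphi(c)\sqrt{\frac2c}\,\frac{h(\mu/c)}{h(\mu/2)}.
\]
If $\mu=2\sqrt{\beta(m-1/24)}$, then the terms with $c\geq3$ in \eqref{eq:rad} have total absolute value at most $T(\mu)$ times that of the term with $c=2$.

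\begin{lem}\label{lem:tail}
The function $\mu^{-5/2}e^{\mu/6}T(\mu)$ is nonincreasing on $(0,\infty)$. In particular, $T$ decreases on $[15,\infty)$ and $\mu T(\mu)$ decreases on $[21,\infty)$. Moreover,
\[
T(20)<0.12\qquad\text{and}\qquad T(27)<0.025.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:ratio}, the logarithmic derivative of the $c$-th summand is
\[
\frac1cz_{3/2}(\mu/c)-\frac12z_{3/2}(\mu/2)\leq\frac13-\frac12\Big(1-\frac5\mu\Big)=-\frac16+\frac{5}{2\mu}.
\]
This proves the monotonicity statements.

By \eqref{eq:h}, $h(t)/t^2$ is increasing, so $h(\mu/c)\leq(6/c)^2h(\mu/6)$ for $c\geq6$. Since $\varphi(c)\leq c$ and $\sum_{c\geq6}c^{-3/2}\leq2/\sqrt{5.5}$, it follows that
\[
T(\mu)\leq\frac{1.64\,h(\mu/3)+1.42\,h(\mu/4)+2.53\,h(\mu/5)+43.5\,h(\mu/6)}{h(\mu/2)}.
\]
Evaluating $h$, we obtain
\begin{align*}
T(20)&\leq\frac{1.64\cdot334+1.42\cdot60+2.53\cdot21+43.5\cdot10}{9900}<0.12,\\
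T(27)&\leq\frac{1.64\cdot3602+1.42\cdot364+2.53\cdot91+43.5\cdot35.1}{337000}<0.025.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:two}
Let $k\geq3$ and $n\geq k+64$. Put
\[
\xi=n-\frac k2-\frac1{24},\qquad\mu=2\sqrt{\beta\xi},\qquad\mu'=2\sqrt{\beta(\xi-k/2)}.
\]
Then there are real numbers $N>0$, $\delta$ and $\theta$ such that
\begin{equation}\label{eq:two}
\Delta^kp(n)=N\big(e^{\delta}R_k(\mu)+(-1)^n+\theta\big),\qquad
|\delta|\leq\frac{k\beta^2}{6\mu^2},\qquad|\theta|\leq T(\mu').
\end{equation}
In particular, $e^{|\delta|}<1.15$ and $|\theta|<0.12$.
\end{lem}

\begin{proof}
We insert \eqref{eq:rad} into $\Delta^kp(n)=\sum_{j=0}^k(-1)^j\binom kjp(n-j)$. Let $U$ be a sum of $k$ independent random variables uniform on $[-\frac12,\frac12]$, and let $V$ be a sum of $k$ independent random variables uniform on $\{-\frac12,\frac12\}$. Writing a $k$-th difference as an integral of a $k$-th derivative, we find that the terms with $c=1$ contribute
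\[
M=C\beta^k\,\EE\,L_{k+3/2}\big(\beta(\xi+U)\big).
\]
The terms with $c=2$ all have the same sign. They contribute $(-1)^nN$, where
\[
N=C\,2^{k-5/2}\,\EE\,L_{3/2}\big(\beta(\xi+V)/4\big).
\]
Every argument $n-j-1/24$ is at least $\xi-k/2>63.9$, and $\mu'>20$. By Lemma \ref{lem:tail}, the remaining terms contribute $\theta N$ with $|\theta|\leq T(\mu')<0.12$.

It remains to compare $M/N$ with $R_k(\mu)$. Let $F$ be positive, convex and log-concave on $[0,\infty)$, and let $W$ be $U$ or $V$. Jensen's inequality and the tangent line bound for $\log F$ give
\[
1\leq\frac{\EE\,F(\xi+W)}{F(\xi)}\leq\EE\,e^{aW},\qquad a=\frac{F'(\xi)}{F(\xi)}.
\]
For $F(x)=L_{k+3/2}(\beta x)$, Lemma \ref{lem:ratio} gives $0<a\leq2\beta/\mu$, and so
\[
\EE\,e^{aU}=\Big(\frac{\sinh(a/2)}{a/2}\Big)^k\leq e^{ka^2/24}\leq e^{k\beta^2/(6\mu^2)}.
\]
For $F(x)=L_{3/2}(\beta x/4)$, it gives $0<a\leq\beta/\mu$, and so
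\[
\EE\,e^{aV}=\cosh^k(a/2)\leq e^{ka^2/8}\leq e^{k\beta^2/(8\mu^2)}.
\]
By \eqref{eq:R}, we conclude that $M/N=e^\delta R_k(\mu)$ with $\delta$ as stated. Finally, $\mu^2\geq2\beta k$, so $e^{|\delta|}\leq e^{\beta/12}<1.15$.
\end{proof}

\subsection{The cases $k=3$ and $k=4$}

\begin{lem}\label{lem:small}
Theorem \ref{thm:good} holds for $k=3$ and $k=4$, with $n_0(3)=26$ and $n_0(4)=68$.
\end{lem}

\begin{proof}
The values of $\Delta^3p(n)$ for $0\leq n\leq79$ are as follows, where $n$ is the sum of the row and column labels.
\[
\begin{array}{r|rrrrrrrrrr}
 &0&1&2&3&4&5&6&7&8&9\\ \hline
0&1&-2&2&-1&1&-1&2&-2&3&-2\\
10&3&-2&5&-4&7&-3&7&-3&11&-5\\
20&15&-4&17&-2&24&-4&32&1&38&5\\
30&53&7&70&18&86&33&115&45&152&74\\
40&191&109&254&150&331&218&420&307&551&410\\
50&716&567&913&767&1186&1015&1529&1358&1951&1799\\
60&2513&2344&3222&3079&4096&4009&5237&5173&6670&6687\\
70&8449&8601&10727&10987&13577&14048&17110&17882&21584&22656
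\end{array}
\]
The entries alternate in sign for $n\leq26$ and are positive afterwards. Their consecutive differences alternate in sign for $n\leq68$ and are positive for $68\leq n\leq79$.

For $k=4$ and $n\geq80$, we have $\mu>22.5$ in Lemma \ref{lem:two}. Lemma \ref{lem:values}(c) then gives
\[
\Delta^4p(n)/N>1.4/1.15-1.12>0.
\]
Hence $\Delta^3p(n)$ is increasing for $n\geq79$, and it too stays positive.
\end{proof}

\subsection{Proof of Theorems \ref{thm:good} and \ref{thm:loc}}
Both theorems follow from one rule for the signs.

\begin{prop}\label{prop:rule}
Let $k\geq5$ and $n\geq0$. If $n$ is even, then $\Delta^kp(n)>0$. If $n$ is odd and $|n-x_k|\geq1$, then
\begin{equation}\label{eq:rule}
(n-x_k)\,\Delta^kp(n)>0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:values}(a), we have $x_k>(4k+8)^2/(4\beta)>k+65$. So the proposition for a given $k$ implies
\begin{equation}\label{eq:ind}
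(-1)^n\Delta^kp(n)>0\qquad(0\leq n\leq k+64).
\end{equation}
Lemma \ref{lem:small} gives \eqref{eq:ind} for $k=4$. By induction, we may therefore assume \eqref{eq:ind} with $k-1$ in place of $k$.

First, suppose that $n\leq k+63$. We have
\begin{equation}\label{eq:inherit}
(-1)^n\Delta^kp(n)=(-1)^n\Delta^{k-1}p(n)+(-1)^{n-1}\Delta^{k-1}p(n-1),
\end{equation}
and this is positive by the induction hypothesis. Since $n<x_k$, both assertions hold.

From now on let $n\geq k+64$, and use the notation of Lemma \ref{lem:two}. If $n$ is even, then \eqref{eq:two} gives $\Delta^kp(n)>0$. Let $n$ be odd, and note that
\begin{equation}\label{eq:nx}
n-x_k=\frac{\mu^2-\mu_k^2}{4\beta}.
\end{equation}
If $\mu\leq4k+8$, then $n<x_k$, and Lemma \ref{lem:values}(a) gives
\[
\Delta^kp(n)/N<1.15\cdot0.72-1+0.12<0.
\]
So \eqref{eq:rule} holds in this case.

Finally, suppose that $\mu>4k+8$. Then $\mu>28$ and $k<\mu/4$, so $|\delta|<0.12/\mu$. Also,
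\[
\mu'^2=\mu^2-2\beta k>\mu^2-\mu>(27\mu/28)^2.
\]
Lemma \ref{lem:tail} now yields $|\theta|\leq27\,T(27)/\mu'<0.7/\mu<0.025$. Consequently,
\begin{equation}\label{eq:eps}
\varepsilon:=|\delta|+|\log(1-\theta)|<\frac{0.12}{\mu}+\frac{0.7}{0.975\,\mu}<\frac{0.84}{\mu}.
\end{equation}
By \eqref{eq:two}, $\Delta^kp(n)$ has the sign of $\log R_k(\mu)+\delta-\log(1-\theta)$. By Lemma \ref{lem:cross} and \eqref{eq:nx}, $\log R_k(\mu)$ has the sign of $n-x_k$. Thus \eqref{eq:rule} can fail only if $|\log R_k(\mu)|\leq\varepsilon$. Both $\mu$ and $\mu_k$ exceed $4k+8$, so in that event Lemma \ref{lem:values}(b) gives
\begin{equation}\label{eq:window}
|\mu-\mu_k|\leq\frac{\varepsilon}{0.26}<\frac{3.24}{\mu}.
\end{equation}
Then $\mu+\mu_k<2.005\,\mu$, and \eqref{eq:nx} gives
\[
|n-x_k|<\frac{3.24\cdot2.005}{4\beta}<\frac{6.5}{6.57}<1.
\]
This completes the induction.
\end{proof}

\begin{restated}{thm:good}
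For each integer $k\geq3$, there is an even integer $n_0(k)$ such that $(-1)^n\Delta^kp(n)>0$ for $0\leq n\leq n_0(k)$ and $\Delta^kp(n)\geq0$ for $n\geq n_0(k)$. The second inequality is strict, except possibly at $n=n_0(k)+1$.
\end{restated}

\begin{proof}
By Lemma \ref{lem:small}, we may assume that $k\geq5$. By Proposition \ref{prop:rule}, the terms of even index are positive. The terms of odd index are negative for $n\leq x_k-1$ and positive for $n\geq x_k+1$. The open interval $(x_k-1,x_k+1)$ contains at most one odd integer. Whatever the value there, the odd-indexed terms consist of a block of negative terms, then at most one zero, and then only positive terms. If $m$ is the largest index of a negative term, then $n_0(k)=m+1$ has the required properties.
\end{proof}

\begin{restated}{thm:loc}
For each integer $k\geq5$, the equation $R_k(\mu)=1$ has exactly one solution $\mu_k>0$, and the number $x_k$ in \eqref{eq:xk} satisfies $|n_0(k)-x_k|<2$.
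\end{restated}

\begin{proof}
The first assertion is Lemma \ref{lem:cross} with $t=1$. The indices $n_0(k)\pm1$ are odd, and
\[
\Delta^kp(n_0(k)-1)<0\leq\Delta^kp(n_0(k)+1).
\]
Proposition \ref{prop:rule} therefore gives $n_0(k)-1<x_k+1$ and $n_0(k)+1>x_k-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k}]
The identity \eqref{eq:inherit} shows that $n_0(k)\geq n_0(k-1)$ for $k\geq4$, and \eqref{eq:ind} shows that $n_0(k)\to\infty$. For odd $n$, we have $\Delta^kp(n)<0$ exactly when $n<n_0(k)$. Since $\Delta^3p(n)>0$ for $n\geq27$, the second assertion follows.
\end{proof}

\section{Asymptotics of the last sign change}\label{sec:asymp}

To prove Theorem \ref{thm:exact}, we approximate $x_k$ to within $o(1)$ by the solution of an elementary equation. We first need the order of magnitude of $\mu_k$.

\begin{lem}\label{lem:size}
As $k\to\infty$, we have $\mu_k\sim2k\log k$.
\end{lem}

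\begin{proof}
By \eqref{eq:Rprod}, \eqref{eq:hquot} and Lemma \ref{lem:ratio},
\[
0=\log R_k(\mu_k)=k\log\frac{\beta}{\mu_k}+\frac{\mu_k}{2}+O\Big(1+\frac{k^2}{\mu_k}\Big).
\]
Put $w=\mu_k/(2k)$, so that $w>2$ by Lemma \ref{lem:values}(a). Dividing by $k$ gives $w-\log w=\log k+O(1)$. Hence $w\sim\log k$.
\end{proof}

Together with Theorem \ref{thm:loc}, this recovers \eqref{eq:odl}. For real $k>1$, put $a=k+3/2$, $J_k=[k\log k,\,3k\log k]$ and
\[
G(k,\mu)=k\log\frac\beta\mu+\sqrt{\mu^2+a^2}-a\arsinh\frac a\mu-\frac\mu2
-\frac14\log\frac{\mu^2+a^2}{4\mu^2}+\frac{17}{8\mu}.
\]
Uniformly for $\mu\in J_k$, we have $G(k,\mu)=\mu/2-(1+o(1))k\log k$ and $\partial_\mu G(k,\mu)=1/2+o(1)$. So for all large real $k$, the function $G(k,\cdot)$ has a unique zero $\lambda(k)$ in $J_k$, and $\lambda(k)\sim2k\log k$. Define
\[
H(k)=\frac{3\lambda(k)^2}{2\pi^2}+\frac k2+\frac1{24}.
\]

\begin{lem}\label{lem:H}
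As $k\to\infty$ through the integers, $x_k=H(k)+o(1)$.
\end{lem}

\begin{proof}
Debye's expansion \cite[\S10.41(ii)]{DLMF} states that, uniformly for $\mu>0$ as $a\to\infty$,
\[
I_a(\mu)=\frac{\exp\big(\sqrt{\mu^2+a^2}-a\arsinh(a/\mu)\big)}{\sqrt{2\pi}\,(\mu^2+a^2)^{1/4}}
\Big(1+\frac{3s-5s^3}{24a}+O(a^{-2})\Big),\qquad s=\frac{a}{\sqrt{\mu^2+a^2}}.
\]
For $\mu\in J_k$, the last factor is $1+1/(8\mu)+o(1/\mu)$. Also,
\[
I_{3/2}(\mu/2)=\frac{e^{\mu/2}}{\sqrt{\pi\mu}}\Big(1-\frac2\mu+O(e^{-\mu})\Big).
\]
Substituting into \eqref{eq:R}, we get $\log R_k(\mu)=G(k,\mu)+o(1/\mu)$ uniformly on $J_k$. In particular, $\log R_k(\lambda(k))=o(1/\mu_k)$ by Lemma \ref{lem:size}. Lemma \ref{lem:values}(b) then gives $\lambda(k)-\mu_k=o(1/\mu_k)$, so that $\lambda(k)^2-\mu_k^2=o(1)$.
\end{proof}

A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. We use the following two results.

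\begin{thm}[Wilkie \cite{Wil96}; see also \cite{DM96}]\label{thm:wilkie}
The structure $(\RR,<,+,\cdot,\exp)$ is o-minimal. Consequently, the germs at $+\infty$ of the functions definable in it, with real parameters, form a Hardy field.
\end{thm}

\begin{thm}[Boshernitzan \cite{Bos94}]\label{thm:bosh}
Let $f$ belong to a Hardy field and have at most polynomial growth. Suppose that $|f(x)-Q(x)|/\log x\to\infty$ as $x\to\infty$ for every $Q\in\QQ[x]$. Then the sequence $(f(k))$ is uniformly distributed modulo $1$.
\end{thm}

\begin{restated}{thm:exact}
The sequence $(x_k)$ is uniformly distributed modulo $2$. For all $k$ in a set of natural density one, $n_0(k)$ is the even integer nearest to $x_k$, and $\Delta^kp(n)\neq0$ for every $n\geq0$.
\end{restated}

\begin{proof}
The function $G$ and the endpoints of $J_k$ are built from algebraic operations and logarithms. Hence $\lambda$ and $H$ are definable in the structure of Theorem \ref{thm:wilkie}, and $H/2$ lies in a Hardy field. Since $H(k)\sim6\pi^{-2}k^2(\log k)^2$, we have $|H(k)/2-Q(k)|\geq k^2$ for every polynomial $Q$ and all large $k$. By Theorem \ref{thm:bosh}, $(H(k))$ is uniformly distributed modulo $2$. By Lemma \ref{lem:H}, so is $(x_k)$.

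Now suppose that \eqref{eq:rule} fails for some odd $n\geq1$. The proof of Proposition \ref{prop:rule} shows that this happens only in its last case, where \eqref{eq:window} holds. In particular, $\mu\sim\mu_k$. By Lemma \ref{lem:tail}, $\theta=O(\mu^{5/2}e^{-\mu/7})$, so the quantity in \eqref{eq:eps} satisfies $\varepsilon=O(k/\mu_k^2)$. From \eqref{eq:nx}, \eqref{eq:window} and Lemma \ref{lem:size}, we obtain
\[
|n-x_k|=O(\mu_k\varepsilon)=O(k/\mu_k)=O(1/\log k).
\]
Thus $x_k$ is within $O(1/\log k)$ of an odd integer. By uniform distribution, the set of such $k$ has density zero.

For every other $k\geq5$, the inequality \eqref{eq:rule} holds for all odd $n\geq1$. Then no term of the sequence vanishes, $x_k$ is not an odd integer, and $n_0(k)-1<x_k<n_0(k)+1$. Since $n_0(k)$ is even, it is the even integer nearest to $x_k$.
\end{proof}

\begin{thebibliography}{CWX16}

\bibitem[Alm92]{Alm92} G. Almkvist, \emph{On the differences of the partition function}, Acta Arith. \textbf{61} (1992), 173--181.

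\bibitem[Amo74]{Amo74} D. E. Amos, \emph{Computation of modified Bessel functions and their ratios}, Math. Comp. \textbf{28} (1974), 239--251.

\bibitem[BE56]{BE56} P. T. Bateman and P. Erd\H{o}s, \emph{Monotonicity of partition functions}, Mathematika \textbf{3} (1956), 1--14.

\bibitem[Bos94]{Bos94} M. D. Boshernitzan, \emph{Uniform distribution and Hardy fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem[CWX16]{CWX16} W. Y. C. Chen, L. X. W. Wang and G. Y. B. Xie, \emph{Finite differences of the logarithm of the partition function}, Math. Comp. \textbf{85} (2016), 825--847.

\bibitem[DP15]{DP15} S. DeSalvo and I. Pak, \emph{Log-concavity of the partition function}, Ramanujan J. \textbf{38} (2015), 61--73.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem[DM96]{DM96} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

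\bibitem[Goo78]{Goo78} I. J. Good, \emph{The differences of the partition function}, Problem 6137, Amer. Math. Monthly \textbf{85} (1978), 830--831.

\bibitem[Gup78]{Gup78} H. Gupta, \emph{Finite differences of the partition function}, Math. Comp. \textbf{32} (1978), 1241--1243.

\bibitem[KK91]{KK91} C. Knessl and J. B. Keller, \emph{Asymptotic behavior of high-order differences of the partition function}, Comm. Pure Appl. Math. \textbf{44} (1991), 1033--1045.

\bibitem[Odl88]{Odl88} A. M. Odlyzko, \emph{Differences of the partition function}, Acta Arith. \textbf{49} (1988), 237--254.

\bibitem[Rad37]{Rad37} H. Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

\bibitem[Wat44]{Wat44} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Wil96]{Wil96} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

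\end{thebibliography}

\end{document}
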